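\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title[Ext-functors and direct sums]{The covariant Ext-functors of a module and direct sums}
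\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modules $M$ such that $\Ext^1(M,-)$ commutes with direct sums. If no cardinal is weakly compact in $L$, they are exactly the direct summands of modules with a small first syzygy. Under the same hypothesis, a module or a group is of type $FP_\infty$ as soon as its cohomology commutes with direct sums, with no bound on dimension or cardinality. For modules, the failure of either statement is equiconsistent with a weakly compact cardinal. Over noetherian rings and over countable rings we prove in ZFC that $\Ext^1(M,-)$ commutes with direct unions whenever it commutes with direct sums. We also show that the expected description of the modules for which $\Ext^1(M,-)$ commutes with direct limits is false.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The finiteness properties of a module are reflected in the colimits preserved by its covariant Hom and Ext-functors. By Lenzing \cite{Le}, $M$ is finitely presented exactly when $\Hom(M,-)$ commutes with direct limits. By Bieri and Eckmann \cite{BE} and Brown \cite{Brown}, $M$ is of type $FP_\infty$ exactly when all $\Ext^n(M,-)$ do so. Direct sums are a much weaker test. The modules $M$ for which $\Hom(M,-)$ commutes with them are called \textsl{small}, and they need not be finitely generated \cite{Re,EGT}. Strebel \cite{St} proved that direct sums nevertheless suffice in the criterion for $FP_\infty$ if $M$ has finite projective dimension. They also suffice under countability assumptions, see \cite[Section 5]{BDP}.

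Breaz \cite{Br} and Breaz and \v Zemli\v cka \cite{BZ} studied the single functor $\Ext^1(M,-)$. Following them, $M$ is an \textsl{$\mathrm{fg}$-$\Omega^1$-module} (\textsl{$\mathrm{fp}$-$\Omega^1$}, \textsl{small-$\Omega^1$}) if $M\cong P/K$ with $P$ projective and $K$ finitely generated (finitely presented, small). By \cite[Theorem 44]{BZ}, $\Ext^1(M,-)$ commutes with direct unions if and only if $M$ is a direct summand of an $\mathrm{fg}$-$\Omega^1$-module. Three problems, all present already in \cite{Br}, remained open.
\begin{enumerate}
\item[(A)] If $\Ext^1(M,-)$ commutes with direct sums, is $M$ a direct summand of a small-$\Omega^1$-module?
\item[(B)] Over which rings does commuting of $\Ext^1(M,-)$ with direct sums imply commuting with direct unions? We call these rings \textsl{Ext-steady}.
\item[(C)] If $\Ext^1(M,-)$ commutes with direct limits, is $M$ a direct summand of an $\mathrm{fp}$-$\Omega^1$-module?
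\end{enumerate}
Questions (A) and (C) have positive answers if $M$ is finitely generated or has projective dimension at most one \cite{Br}, and (A) also if the first syzygy is countably generated \cite[Corollary 48]{BZ}. Hereditary rings and perfect rings are Ext-steady \cite[Corollary 57]{BZ}. We address all three problems for arbitrary modules.

Section \ref{S-stable} reduces (A) to a property of the stable Hom-functor. Section \ref{S-half} contains the main tool, Theorem \ref{key}, which passes from direct sums and countable direct limits to arbitrary direct unions for any half exact functor on a Grothendieck category. It uses the combinatorial principle $(\U)$ of Definition \ref{defU}. This principle holds unless some cardinal is weakly compact in the constructible universe $L$.

In Section \ref{S-sums} we prove the main result, Theorem \ref{main}: \emph{the answer to} (A) \emph{is positive for all rings if and only if $(\U)$ holds}. The principle is also equivalent to the statement that, for every exact $\delta$-functor, $T^n$ commutes with direct limits as soon as $T^n,T^{n+1},T^{n+2}$ commute with direct sums. It follows that, under $(\U)$, \emph{direct sums detect type $FP_\infty$ for all modules and all groups}. For modules, the failure of this criterion is equiconsistent with a weakly compact cardinal (Corollaries \ref{FP} and \ref{groups}).

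Section \ref{S-steady} treats (B). Under $(\U)$ a ring is Ext-steady if and only if the small submodules of its finitely generated free modules are finitely generated. We show that this criterion fails under the Proper Forcing Axiom, and that noetherian rings and countable rings are Ext-steady in ZFC. In Section \ref{S-limits} we answer (C) negatively, in ZFC, over a commutative local ring.

Rings are unital unless stated otherwise, and modules are right modules. A module is $FP_n$ if it has a projective resolution which is finitely generated in degrees $\leq n$. All functors are additive, and $\CC$ is a Grothendieck category. For $F:\CC\to Ab$ and a direct system $(X_i)$ there is a canonical map
\[\Gamma:\varinjlim F(X_i)\to F(\varinjlim X_i).\]
We say that $F$ \textsl{commutes} with the system if $\Gamma$ is bijective, and that $F$ is \textsl{epic} on it if $\Gamma$ is surjective. A \textsl{direct union} is a direct system of monomorphisms. For direct sums $\Gamma$ is always injective. Hence $F$ commutes with $\bigoplus_{i\in I}X_i$ exactly when every element of $F(\bigoplus X_i)$ is killed by the projection $\pi_{I\setminus J}$ onto $\bigoplus_{i\notin J}X_i$ for some finite $J$. Statements of \cite{BZ} are numbered as in the arXiv version.

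\section{The stable Hom-functor and small syzygies}\label{S-stable}

Recall that a module is small if and only if it is not the union of a strictly increasing countable chain of submodules \cite{Re}. So quotients of small modules are small, and countably generated small modules are finitely generated.

We write $\sHom(M,X)$ for $\Hom(M,X)$ modulo the maps which factor through a projective module. We call $M$ a \textsl{stable retract} of $N$ if there are $a:M\to N$ and $b:N\to M$ such that $1_M-ba$ factors through a projective. Equivalently, $M$ is isomorphic to a direct summand of $N\oplus P$ with $P$ free. In this case $\Ext^1(M,-)$ is a direct summand of $\Ext^1(N,-)$. The stable retracts of finitely presented modules are the \textsl{$2$-almost projective} modules of Drinfeld \cite{Dr}. By \cite[Theorem 44]{BZ}, they are exactly the modules for which $\Ext^1(M,-)$ commutes with direct unions.

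\begin{lemma}\label{easy}
\begin{enumerate}
\item A small stable retract of a finitely generated module is finitely generated.
\item $M$ is a direct summand of a small-$\Omega^1$-module if and only if it is a stable retract of a module $R^n/K$ with $K$ small. In this case $\Ext^1(M,-)$ commutes with direct sums.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A small direct summand of $N\oplus R^{(I)}$ is contained in $N\oplus R^{(J)}$ for some finite $J$, and is a direct summand there.

(2) A small submodule of a free module lies in a finitely generated free direct summand, which gives the equivalence (cf.\ \cite[Lemma 2.1]{Br}). The functor $\Ext^1(R^n/K,-)$ is a quotient of $\Hom(K,-)$, so it commutes with direct sums.
\end{proof}

Two standard resolutions will be used. A sequence $X_0\to X_1\to\cdots$ with direct limit $X$ gives the exact sequence
\begin{equation}\label{tel}
0\to\bigoplus_m X_m\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_m X_m\to X\to 0.
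\end{equation}
If $F$ commutes with countable direct sums, then $F(1-\mathrm{shift})$ is injective.

A direct system $Y=(Y_i)_{i\in I}$ has the bar complex $B_\bullet(Y)$, where
\[B_p(Y)=\bigoplus_{i_0<\dots<i_p}Y_{i_0}.\]
If $I$ has a greatest element $j$, the augmentation $B_\bullet(Y)\to Y_j$ is a homotopy equivalence, naturally in $Y$. In general $I$ is the directed union of its finite subsets with a greatest element, so $B_\bullet(Y)$ is a resolution of $\varinjlim Y_i$.

\begin{lemma}\label{stable}
The functor $\sHom(M,-)$ is half exact. If $\Ext^1(M,-)$ commutes with (countable) direct sums, then $\sHom(M,-)$ commutes with (countable) direct sums and is epic on countable direct systems.
\end{lemma}

\begin{proof}
Let $0\to X\to Y\to Z\to0$ be exact, and let $f:M\to Y$ be such that $M\to Z$ factors through a projective $P$. Lift $P\to Z$ to $Y$ and subtract the resulting map $M\to P\to Y$ from $f$. The difference maps $M$ into $X$. This proves half exactness.

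Let $f:M\to\bigoplus_{i\in I}X_i$, and choose exact sequences $0\to K_i\to P_i\to X_i\to 0$ with $P_i$ projective. The image of $f$ in $\Ext^1(M,\bigoplus K_i)$ is killed by $\pi_{I\setminus J}$ for some finite $J$. Then $\pi_{I\setminus J}f$ lifts to $\bigoplus_{i\notin J}P_i$, so it is zero in $\sHom$.

Finally, in \eqref{tel} the map $\Ext^1(M,1-\mathrm{shift})$ is injective. Hence every map $M\to X$ lifts to $\bigoplus X_m$, and in $\sHom$ the lift comes from a finite subsum.
\end{proof}

\begin{proposition}\label{syzygy}
Suppose that $\Ext^1(M,-)$ commutes with direct sums and that $M$ is a stable retract of a finitely generated module. Then $M$ is a direct summand of a small-$\Omega^1$-module.
\end{proposition}

\begin{proof}
Let $a:M\to N$ and $b:N\to M$ be as in the definition, where $N=R^n/K$ with projection $p:R^n\to N$. Put $e=ab$ and lift $e$ to an endomorphism $u$ of $R^n$, so that $u(K)\subseteq K$. The map $e^2-e$ factors through a projective, hence $e^2-e=pg$ for some $g:N\to R^n$. Then $H=\Ima(u^2-u-gp)$ is a finitely generated submodule of $K$, and $(u^2-u)(K)\subseteq H$. Put
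\[K'=u(K)+H=u^2(K)+H\subseteq K.\]

We claim that $K'$ is small. Let $f:K'\to\bigoplus_{i\in I}X_i$. The map $fu|_K$ represents a class $\varepsilon\in\Ext^1(N,\bigoplus X_i)$, and $fu^2|_K$ represents $e^*\varepsilon$. Since $e^*=b^*a^*$ factors through $\Ext^1(M,-)$, there is a finite $J$ such that $\pi_{I\setminus J}$ kills $e^*\varepsilon$. This means that $\pi_{I\setminus J}fu^2|_K$ extends to $R^n$. Hence $fu^2(K)$ lies in a finite subsum. So does $f(H)$, and the claim follows.

As $u(K)\subseteq K'\subseteq K$, the map $e$ factors through $R^n/K'$. Since $bea=(ba)^2$ equals $1_M$ in $\sHom(M,M)$, the module $M$ is a stable retract of $R^n/K'$.
\end{proof}

\section{Half exact functors and direct unions}\label{S-half}

\begin{definition}\label{defU}
Let $\kappa$ be a regular uncountable cardinal. A colouring $c:[\kappa]^2\to\omega$ is \textsl{subadditive} if for all $\alpha<\beta<\gamma<\kappa$
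\[c(\alpha,\gamma)\leq\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad c(\alpha,\beta)\leq\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.\]
We write $\U(\kappa)$ if some subadditive $c$ is unbounded on $[Z]^2$ for every cofinal $Z\subseteq\kappa$. We write $(\U)$ if $\U(\kappa)$ holds for every regular uncountable $\kappa$.
\end{definition}

Such colourings go back to Todorcevic \cite{T87}, and $\U(\kappa)$ is the principle denoted $\U^{\mathrm{subadditive}}(\kappa,2,\omega,2)$ by Lambie-Hanson and Rinot \cite{LHR}. The following facts are known.
\begin{itemize}
\item The square principle $\square(\kappa)$ implies $\U(\kappa)$ \cite[Theorem A]{LHR}, and $\square(\kappa)$ holds for every regular uncountable $\kappa$ which is not weakly compact in $L$ \cite{T87}. So \emph{$(\U)$ holds if no cardinal is weakly compact in $L$}. Moreover, $\U(\aleph_1)$ is a theorem of ZFC \cite{T87}.
\item A weakly compact $\kappa$ satisfies $\kappa\to(\kappa)^n_\omega$ for all finite $n$ \cite[Theorem 7.8]{Kan}, so $\U(\kappa)$ fails. The Proper Forcing Axiom (PFA) refutes $\U(\aleph_2)$ \cite[Section 3]{LHR}.
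\end{itemize}

The tree orders in the next proof are the usual ones attached to a subadditive colouring, see \cite[Section 3]{LHR}. We use them to write a long union as a countable direct limit of amalgams over trees.

\begin{theorem}\label{key}
Let $F:\CC\to Ab$ be a half exact functor which commutes with direct sums and is epic on countable direct systems. Let $\lambda$ be a cardinal such that $\U(\kappa)$ holds for all regular uncountable $\kappa\leq\lambda$. Then $F$ is epic on all direct unions with at most $\lambda$ terms.
\end{theorem}

\begin{proof}
An uncountable directed set $I$ is the union of a well-ordered chain, of length $\operatorname{cf}|I|$, of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}. By induction on $|I|$, it is enough to treat an increasing chain $X=\bigcup_{\alpha<\kappa}X_\alpha$, where $\kappa$ is regular and uncountable and some $c$ witnesses $\U(\kappa)$. Fix $x\in F(X)$. By half exactness it suffices to find $\xi<\kappa$ such that $x$ vanishes in $F(X/X_\xi)$.

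Write $\alpha\preceq_n\beta$ if $\alpha=\beta$, or if $\alpha<\beta$ and $c(\alpha,\beta)\leq n$. By subadditivity this is a partial order in which the predecessors of any element form a chain. Let $Y_n$ be the colimit of the $X_\alpha$ over the poset $(\kappa,\preceq_n)$. The orders $\preceq_n$ increase with $n$, and their union is the usual order of $\kappa$. Therefore $X=\varinjlim_n Y_n$, and $x$ is the image of some $y\in F(Y_n)$. Fix this $n$ and write $Y$, $\preceq$ for $Y_n$, $\preceq_n$.

For $\xi\leq\alpha<\kappa$ let $r_\xi(\alpha)$ be the least ordinal $t\geq\xi$ with $t\preceq\alpha$. Elements of $[\xi,\kappa)$ which are $\preceq$-comparable have the same image under $r_\xi$. In particular $r_\xi r_\eta=r_\xi$ on $[\eta,\kappa)$ for $\xi\leq\eta$. For $t$ in the image $L_\xi$ of $r_\xi$ put
\[C_{\xi,t}=r_\xi^{-1}(t),\qquad Y_{\xi,t}=\colim_{\alpha\in(C_{\xi,t},\preceq)}X_\alpha/X_\xi.\]
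Define $p_\xi:Y\to\bigoplus_{t\in L_\xi}Y_{\xi,t}$ on $X_\alpha$ as the natural map to $Y_{\xi,r_\xi(\alpha)}$ if $\alpha\geq\xi$, and as zero if $\alpha<\xi$. These maps are compatible, because $X_\alpha\subseteq X_\xi$ for $\alpha<\xi$. The composite $Y\to X\to X/X_\xi$ factors through $p_\xi$.

Let $p_{\xi,t}$ be the components of $p_\xi$. Since $F$ commutes with direct sums, the set
\[S_\xi=\{t\in L_\xi\mid F(p_{\xi,t})(y)\neq0\}\]
is finite. If it is empty, then $F(p_\xi)(y)=0$ and we are done.

Suppose that all $S_\xi$ are nonempty. Let $\xi\leq\eta$, $s\in L_\eta$ and $t=r_\xi(s)$, so that $C_{\eta,s}\subseteq C_{\xi,t}$. Define $q:Y_{\xi,t}\to Y_{\eta,s}$ on $X_\alpha/X_\xi$ as the natural map if $\alpha\in C_{\eta,s}$, and as zero otherwise. These maps are compatible: if $\alpha\preceq\beta$, then either $\alpha<\eta$ and $X_\alpha\subseteq X_\eta$, or $r_\eta(\alpha)=r_\eta(\beta)$. We have $p_{\eta,s}=qp_{\xi,t}$, hence $r_\xi(S_\eta)\subseteq S_\xi$.

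Thus the $S_\xi$ form an inverse system of nonempty finite sets, and its limit contains an element $(t_\xi)_{\xi<\kappa}$. Here $t_\xi\geq\xi$, and $t_\xi=r_\xi(t_\eta)\preceq t_\eta$ for $\xi\leq\eta$. So $Z=\{t_\xi\mid\xi<\kappa\}$ is cofinal and $c\leq n$ on $[Z]^2$. This contradicts the choice of $c$.
\end{proof}

\begin{corollary}\label{delta}
Assume $(\U)$, and let $(T^n)_{n\geq0}$ be an exact cohomological $\delta$-functor on $\CC$.
\begin{enumerate}
\item If $T^n$ and $T^{n+1}$ commute with direct sums, then $T^n$ is epic on direct unions.
\item If $T^n$, $T^{n+1}$ and $T^{n+2}$ commute with direct sums, then $T^n$ commutes with direct limits.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{tel}, $T^n$ is epic on countable direct systems, so Theorem \ref{key} applies.

(2) Let $X=\varinjlim_{i\in I}X_i$, $S=\bigoplus X_i$ and $K=\Ker(S\to X)$. For a finite $J\subseteq I$ with greatest element $j$ put $K_J=\Ker(\bigoplus_{i\in J}X_i\to X_j)$. Each $K_J$ is a direct summand of $S$, and $K$ is the direct union of the $K_J$. By (1), both $T^n$ and $T^{n+1}$ are epic on this union.

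Each $T^{n+1}(K_J)$ embeds in $T^{n+1}(S)$, so $T^{n+1}(K)\to T^{n+1}(S)$ is injective. Consequently $T^n(X)$ is the quotient of $T^n(S)=\bigoplus T^n(X_i)$ by the sum of the subgroups
\[T^n(K_J)=\Ker\Big(\bigoplus_{i\in J}T^n(X_i)\to T^n(X_j)\Big).\]
This quotient is $\varinjlim T^n(X_i)$.
\end{proof}

\section{Commuting with direct sums}\label{S-sums}

We first show that the colourings cannot be avoided. We use the following case of \cite[Proposition 26]{BZ}:
\begin{enumerate}
\item[($*$)] If $\Ext^1(M,-)$ commutes with countable direct sums and no cardinal $\leq\kappa$ is measurable, then it commutes with direct sums of $\kappa$ modules.
\end{enumerate}
By dimension shifting, the same is true of $\Ext^n(M,-)$ for $n\geq1$. If $R$ and $M$ have cardinality at most $\kappa$, then every element of $\Ext^n(M,\bigoplus X_i)$ comes from a subsum with at most $\kappa$ terms. In that case ($*$) gives commuting with all direct sums.

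For a regular uncountable $\kappa$, let $R_\kappa$ be the unital Boolean ring of subsets of $\kappa$ generated by the intervals $e_\alpha=[0,\alpha]$, $\alpha<\kappa$. Put $I_\kappa=\bigcup_\alpha e_\alpha R_\kappa$. This ideal is not finitely generated. It is small, since some member of any countable chain with union $I_\kappa$ contains cofinally many $e_\alpha$. Ramsey arguments like the next one are familiar from work on the additivity of derived limits, see \cite{BBMT}.

\begin{proposition}\label{chain}
\begin{enumerate}
\item If $\kappa$ is the least regular uncountable cardinal for which $\U(\kappa)$ fails, then $\Ext^1(I_\kappa,-)$ commutes with direct sums.
\item If $\kappa$ is the least weakly compact cardinal, then all $\Ext^n(I_\kappa,-)$ commute with direct sums.
\end{enumerate}
\end{proposition}

\begin{proof}
Below every measurable cardinal there is a weakly compact one \cite{Kan}. So in both cases no cardinal $\leq\kappa$ is measurable, and by ($*$) we need only consider $X=\bigoplus_{i<\omega}X_i$.

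For every cofinal $Z\subseteq\kappa$, the bar complex of $(e_\alpha R_\kappa)_{\alpha\in Z}$ is a projective resolution of $I_\kappa$. Hence a class in $\Ext^n(I_\kappa,X)$ is given by a cocycle
\[x(\alpha_0,\dots,\alpha_n)\in Xe_{\alpha_0}\qquad(\alpha_0<\dots<\alpha_n<\kappa),\]
and is determined by the restriction of $x$ to any cofinal $Z$. Let $c(\alpha_0,\dots,\alpha_n)$ be the least $m$ such that $x(\alpha_0,\dots,\alpha_n)\in\bigoplus_{i<m}X_i$. If $c$ is bounded on $[Z]^{n+1}$ for some cofinal $Z$, then the class comes from a finite subsum.

In case (2) such a $Z$ exists because $\kappa\to(\kappa)^{n+1}_\omega$. In case (1) the cocycle identity
\[x(\alpha,\gamma)=x(\alpha,\beta)+x(\beta,\gamma)e_\alpha\]
shows that $c$ is subadditive, so $Z$ exists because $\U(\kappa)$ fails.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item the principle $(\U)$ holds;
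\item for every ring $R$ and every $R$-module $M$, the functor $\Ext^1(M,-)$ commutes with direct sums if and only if $M$ is a direct summand of a small-$\Omega^1$-module;
\item over every ring, a module $M$ is finitely generated whenever $\Hom(M,-)$ and $\Ext^1(M,-)$ commute with direct sums;
\item for every exact cohomological $\delta$-functor on a Grothendieck category and every $n$, the functor $T^n$ commutes with direct limits whenever $T^n$, $T^{n+1}$ and $T^{n+2}$ commute with direct sums.
\end{enumerate}
These statements are true if no cardinal is weakly compact in $L$. They are false if there is a weakly compact cardinal, and under PFA.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) One direction is Lemma \ref{easy}(2). Suppose that $\Ext^1(M,-)$ commutes with direct sums. By Lemma \ref{stable} and Theorem \ref{key}, the functor $\sHom(M,-)$ is epic on direct unions. So the class of $1_M$ comes from $\sHom(M,N)$ for some finitely generated $N\subseteq M$. Thus $M$ is a stable retract of $N$, and Proposition \ref{syzygy} applies.

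(2)$\Rightarrow$(3) follows from Lemma \ref{easy}, and (1)$\Rightarrow$(4) is Corollary \ref{delta}.

(3)$\Rightarrow$(1) and (4)$\Rightarrow$(1). If $(\U)$ fails, take $\kappa$ as in Proposition \ref{chain}(1). Then $I_\kappa$ contradicts (3). Moreover, $T^n=\Ext^n(R_\kappa/I_\kappa,-)$ commutes with direct sums for $n=0,1,2$. But $T^0$ does not commute with direct limits, since $R_\kappa/I_\kappa$ is not finitely presented. This contradicts (4).

The last assertions follow from the facts listed after Definition \ref{defU}.
\end{proof}

\begin{remark}
The proof of (1)$\Rightarrow$(2) uses $\U(\kappa)$ only for $\kappa$ at most the number of generators of $M$. So (A) has a positive answer in ZFC for $\aleph_1$-generated modules.
\end{remark}

We can now remove the bound on the dimension from the criterion by direct sums.

\begin{corollary}\label{FP}
Assume $(\U)$. The following are equivalent for a module $M$ and an integer $n\geq0$:
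\begin{enumerate}
\item $\Ext^i(M,-)$ commutes with direct sums for $0\leq i\leq n+1$;
\item there is an exact sequence $0\to K\to F_n\to\dots\to F_0\to M\to0$ with all $F_i$ finitely generated free and $K$ small.
\end{enumerate}
In particular, $M$ is $FP_\infty$ if and only if all $\Ext^i(M,-)$ commute with direct sums. The existence of a counterexample to this last equivalence is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) By Theorem \ref{main}(3) there is an exact sequence $0\to M'\to F_0\to M\to0$ with $F_0$ finitely generated free. The exact sequence
\[0\to\Hom(M,-)\to\Hom(F_0,-)\to\Hom(M',-)\to\Ext^1(M,-)\to0\]
shows that $M'$ is small. This settles $n=0$. For $n>0$ apply induction to $M'$, using $\Ext^i(M',-)\cong\Ext^{i+1}(M,-)$ for $i\geq1$.

(2)$\Rightarrow$(1) The functors in (1) are the cohomology of the complex
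\[\Hom(F_0,-)\to\dots\to\Hom(F_n,-)\to\Hom(K,-).\]

A counterexample to the criterion for $FP_\infty$ refutes $(\U)$, so it yields a weakly compact cardinal in $L$. Conversely, a weakly compact cardinal yields a counterexample by Proposition \ref{chain}(2).
\end{proof}

\begin{corollary}\label{groups}
Assume $(\U)$, and let $2\leq n\leq\infty$. A group $G$ is of type $FP_n$ if and only if $H^i(G,-)$ commutes with direct sums for all finite $i\leq n$.
\end{corollary}

\begin{proof}
We may take $n$ finite. Necessity follows from (2)$\Rightarrow$(1) above. Conversely, by Corollary \ref{FP} the trivial module $\Z$ is $FP_{n-1}$ and has a small $n$-th syzygy $K$ inside a finitely generated free $\Z G$-module. As $n\geq2$, the group $G$ is finitely generated. Hence $K$ is countable, and therefore finitely generated.
\end{proof}

The bound $n\geq2$ is sharp. The full symmetric group on $\omega$ is not the union of a countable chain of proper subgroups \cite{MN}. So its augmentation ideal is small, and its $H^1$ commutes with direct sums. We do not know whether Corollary \ref{groups} can be proved in ZFC.

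\section{Ext-steady rings}\label{S-steady}

In \cite{BZ} a ring is called \textsl{finite ext-steady} if the implication in (B) holds for finitely generated modules $M$. By \cite[Proposition 50]{BZ}, this happens exactly when every small submodule of every $R^n$ is finitely generated. Recall that a ring is \textsl{steady} if all its small modules are finitely generated.

\begin{theorem}\label{steadyU}
Assume $(\U)$. A ring is Ext-steady if and only if it is finite ext-steady. In particular, every steady ring is Ext-steady.
\end{theorem}

\begin{proof}
Let $R$ be finite ext-steady, and suppose that $\Ext^1(M,-)$ commutes with direct sums. By Theorem \ref{main}, $M$ is a stable retract of some $R^n/K$ with $K$ small. Then $K$ is finitely generated, so $M$ is $2$-almost projective. The converse is trivial.
\end{proof}

For the two most common classes of finite ext-steady rings no hypothesis is needed. The first proof is suggested by Krause's study of complexes of injectives \cite{Kr}.

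\begin{theorem}\label{noeth}
Let $R$ be right noetherian. If $\Ext^1(M,-)$ commutes with direct sums, then $M$ is $2$-almost projective and $\Ext^1(M,-)$ commutes with direct limits.
\end{theorem}

\begin{proof}
Direct sums and direct limits of injective modules are injective. If $Q$ is a complex of injectives which is exact in degree $n$, then naturally
\[H^n\Hom(M,Q)\cong\Ext^1(M,Z^{n-1}Q),\]
where $Z^{n-1}Q$ is the module of cocycles. Hence:
\begin{enumerate}
\item[($\dagger$)] $H^n\Hom(M,-)$ commutes with direct sums of complexes of injectives which are exact in degree $n$.
\end{enumerate}

We show that $\Ext^1(M,-)$ is epic on every direct system $(X_i)_{i\in I}$. Take an injective resolution of this system in the category of all $I$-diagrams. Evaluation at $i$ has an exact left adjoint, so we obtain a direct system $E=(E_i)$ of injective resolutions of the $X_i$. Its limit $E_\infty$ is an injective resolution of $X=\varinjlim X_i$.

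Let $D$ be the direct sum total complex of the bar complex of $E$, so that $D^n=\bigoplus_pB_p(E^{n+p})$. The cone of the augmentation $D\to E_\infty$ is the direct limit of the corresponding cones for the finite subsets of $I$ with a greatest element. These are contractible complexes of injectives. So the cone is exact with injective cocycles, hence contractible. Thus
\[H^1\Hom(M,D)\cong\Ext^1(M,X).\]

Let $D_m\subseteq D$ be the subcomplex given by $p\leq m$. The quotient $D_m/D_{m-1}$ has cohomology only in degree $-m$, so $D_m$ is exact in positive degrees. The sequence \eqref{tel} for $D=\bigcup D_m$ splits in each degree. Apply $\Hom(M,-)$ to it and use ($\dagger$) for $n=1,2$. It follows that every element of $H^1\Hom(M,D)$ comes from some $H^1\Hom(M,D_m)$.

Let $A_m\subseteq\Hom(M,D_m)$ be the total complex of the $B_p(\Hom(M,E))$ with $p\leq m$. By ($\dagger$), the inclusion
\[B_p(\Hom(M,E))\subseteq\Hom(M,B_p(E))\]
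is an isomorphism on $H^q$ for $q\geq1$. So its cokernel is exact in positive degrees. The complex $\Hom(M,D_m)/A_m$ has a finite filtration whose factors are these cokernels with degrees lowered by $p$. It is therefore exact in degree $1$, and $H^1(A_m)\to H^1\Hom(M,D_m)$ is onto. But $A_m\to\Hom(M,E_\infty)$ factors through $\varinjlim\Hom(M,E_i)$, whose $H^1$ is $\varinjlim\Ext^1(M,X_i)$. This proves that $\Gamma$ is onto.

We finish as in \cite[Theorem 44]{BZ}. Write $M=P/K$ with $P$ free. The class of this presentation comes from $\Ext^1(M,H)$ for some finitely generated $H\subseteq K$, so $P/H\to M$ splits. Hence $M$ is a stable retract of a finitely presented module. That module is $FP_\infty$, so its Ext-functors commute with direct limits.
\end{proof}

The next result also removes, for countable rings, the assumption $V=L$ from \cite[Corollary 28]{BZ}. The question was raised in \cite[Remark 29]{BZ}, where the case of abelian groups is discussed.

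\begin{theorem}\label{countable}
Let $R$ be countable. If $\Ext^1(M,-)$ commutes with countable direct sums, then $M$ is $2$-almost projective.
\end{theorem}

\begin{proof}
Put $T=\Ext^1(M,-)$. Choose a pure exact sequence $0\to Y\to\bigoplus F_i\to M\to0$ with all $F_i$ finitely presented, and let $\varepsilon\in T(Y)$ be its class.

The module $Y^*=Y^\omega/Y^{(\omega)}$ is pure-injective, cf.\ \cite[Chapter 7]{JL}. Indeed, a diagonal argument solves every countable, finitely solvable system of linear equations in $Y^*$, and over a countable ring this suffices. So the diagonal map $\Delta:Y\to Y^*$ extends to $\bigoplus F_i$, and $T(\Delta)(\varepsilon)=0$. Hence the constant sequence $(\varepsilon,\varepsilon,\dots)\in T(Y)^\omega=T(Y^\omega)$ comes from $T(Y^{(\omega)})=T(Y)^{(\omega)}$. This forces $\varepsilon=0$, so $M$ is a direct summand of $\bigoplus F_i$.

By Kaplansky's theorem \cite{Kap}, $M=\bigoplus M_j$ with all $M_j$ countably generated. If $M_j$ is not projective, the projection onto it is nonzero in $\sHom(M,M_j)$. By Lemma \ref{stable} this happens for only finitely many $j$. So $M$ is a stable retract of a countable subsum of $\bigoplus F_i$. By Lemma \ref{stable} again, it is a stable retract of a finite subsum.
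\end{proof}

In general, Theorem \ref{steadyU} does need a hypothesis. We use two consequences of PFA. The first is $\mathfrak p=2^{\aleph_0}=\aleph_2$. The second is the P-ideal dichotomy \cite{T00}, which we now state. Let $\CI$ be an ideal of countable subsets of a set $\Theta$ which contains all finite subsets. Suppose it is a \textsl{P-ideal}: any countably many members of $\CI$ are contained, up to finite sets, in a single member. Then either some uncountable set has all its countable subsets in $\CI$, or $\Theta$ is a countable union of sets with no infinite subset in $\CI$. The next lemma is a variant of a standard application, cf.\ \cite{T00}.

\begin{lemma}\label{pid}
Assume PFA. Let $d:\omega_2\times\omega_2\to\omega$. Suppose that for all $\beta<\gamma$ there is $m_{\beta\gamma}<\omega$ such that $d(\alpha,\beta)\leq\max\{d(\alpha,\gamma),m_{\beta\gamma}\}$ for all $\alpha$. Then $d$ is bounded on $Z\times Z$ for some cofinal $Z\subseteq\omega_2$.
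\end{lemma}

\begin{proof}
Let $\CI_\beta$ consist of the countable sets on which $d(-,\beta)$ is finite-to-one. It is a P-ideal: given members $C_n$, take $\bigcup_n\{\alpha\in C_n\mid d(\alpha,\beta)>n\}$. By hypothesis $\CI_\beta\subseteq\CI_\gamma$ for $\beta<\gamma$, so $\CI=\bigcup_\beta\CI_\beta$ is a P-ideal.

Suppose that all countable subsets of a set of size $\aleph_1$ belong to $\CI$. Enumerate the set in type $\omega_1$. Its proper initial segments all belong to a single $\CI_\beta$, so $d(-,\beta)$ is finite-to-one on an uncountable set, which is absurd. Hence some $Z_0$ of size $\aleph_2$ has no infinite subset in $\CI$. Then every $d(-,\beta)$ is bounded on $Z_0$. Choose a cofinal $Z\subseteq Z_0$ such that one bound works for all $\beta\in Z$.
\end{proof}

\begin{theorem}\label{pfa}
Assume PFA. There is a von Neumann regular ring which is finite ext-steady but not Ext-steady.
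\end{theorem}

\begin{proof}
Since $\mathfrak p=2^{\aleph_0}=\aleph_2$, there are co-infinite sets $e_\alpha\subseteq\omega$, $\alpha<\omega_2$, which increase modulo finite sets, such that every infinite subset of $\omega$ meets some $e_\alpha$ in an infinite set. (This is the tower behind the Franklin--Rajagopalan space \cite{FR}.) Let $B$ be the Boolean ring generated by the $e_\alpha$ and the finite subsets of $\omega$. Each $b\in B$ is almost contained in some $e_\alpha$. So $B$ has no identity, and $|bB|\leq\aleph_1$. We first work with unitary $B$-modules, that is, modules with $X=XB$. We identify $m<\omega$ with $\{0,\dots,m-1\}\in B$.

\emph{Step 1: $B$ is small but not finitely generated.} Let $Z\subseteq\omega_2$ be cofinal, let $m<\omega$, and let $J$ be the ideal generated by the sets $e_\alpha\setminus m$, $\alpha\in Z$. The complement $V$ of the union of these sets meets every $e_\alpha$ in a finite set, so it is finite. Therefore
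\begin{equation}\label{split}
B=J\oplus VB,\qquad\text{with $VB$ finite and projective.}
\end{equation}
Some member of any countable chain of ideals with union $B$ contains cofinally many $e_\alpha$. By \eqref{split} it has finite index, so the chain stops. Thus $B$ is small. It is not finitely generated because it has no identity.

\emph{Step 2: small submodules of $b_1B\oplus\dots\oplus b_rB$ are finitely generated.} Let $J\subseteq bB$ be small, and let $V\subseteq\omega$ be the union of its members. Suppose that $V\setminus a$ is infinite for every $a\in J$. Since $|J|<\mathfrak p$, there is an infinite $W\subseteq V$ which meets every $a\in J$ in a finite set. Then $a\mapsto a\cap W$ maps $J$ onto $\bigoplus_{k\in W}\{k\}B$, contradicting smallness. So $V\setminus a$ is finite for some $a\in J$, whence $V\in J$ and $J=VB$.

For a small submodule of $b_1B\oplus\dots\oplus b_rB$, the image in $b_1B$ is thus principal and projective. It splits off, and we conclude by induction on $r$.

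\emph{Step 3: $\Ext^1(B,-)$ commutes with countable direct sums.} Let $0\to X\to E\to B\to0$ be exact with $X=\bigoplus_{i<\omega}X_i$. Lift each $e_\alpha$ to $u_\alpha\in Ee_\alpha$. Put $E_m=E/\bigoplus_{i<m}X_i$, and let $v^m_\alpha\in E_m$ be the image of $u_\alpha-u_\alpha\cdot m$. Since $u_\alpha e_\beta-u_\beta e_\alpha\in X$, there is a least $m=d(\alpha,\beta)$ such that
\begin{equation}\label{agree}
v^m_\alpha e_\beta=v^m_\beta e_\alpha,
\end{equation}
and \eqref{agree} persists for all larger $m$.

For $\beta<\gamma$ choose $m_{\beta\gamma}\geq d(\beta,\gamma)$ with $e_\beta\setminus e_\gamma\subseteq m_{\beta\gamma}$. If $m\geq\max\{d(\alpha,\gamma),m_{\beta\gamma}\}$, then
\[v^m_\alpha e_\beta=v^m_\alpha e_\gamma e_\beta=v^m_\gamma e_\alpha e_\beta=v^m_\beta e_\gamma e_\alpha=v^m_\beta e_\alpha.\]
So Lemma \ref{pid} gives a cofinal $Z$ and an $m$ such that \eqref{agree} holds for all $\alpha,\beta\in Z$. The maps $(e_\alpha\setminus m)B\to E_m$, $a\mapsto v^m_\alpha a$, for $\alpha\in Z$, agree on intersections. As $B$ is Boolean, they glue to a section of $E_m\to B$ over the ideal $J$ of \eqref{split}. Since $VB$ is projective, $E_m\to B$ splits, as required.

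\emph{Step 4: the ring.} Let $\Lambda=\bigoplus_{a,b\in B}\Hom(bB,aB)$, with its orthogonal idempotents $f_b=1_{bB}$. Let $R=\F_2\oplus\Lambda$ be obtained by adjoining an identity. The modules $bB$ are finitely generated projective generators. So the category of unitary $B$-modules is equivalent to that of $R$-modules $X$ with $X=X\Lambda$, and $bB$ corresponds to $f_bR$. Let $M$ correspond to $B$.

The functor $X\mapsto X\Lambda=\bigoplus_bXf_b$ is exact and preserves direct sums. A resolution of $M$ by direct sums of modules $f_bR$ shows that $\Ext^1_R(M,X)\cong\Ext^1_R(M,X\Lambda)$. By Step 3 and ($*$), $\Ext^1_R(M,-)$ commutes with direct sums. By Step 1 and Lemma \ref{easy}(1), $M$ is not $2$-almost projective. So $R$ is not Ext-steady.

The ideal $\Lambda$ is a directed union of endomorphism rings of finitely generated projective modules over unital Boolean rings, and $R/\Lambda=\F_2$. Hence $R$ is regular, and finitely generated submodules of $R^n$ are direct summands \cite[Chapter 1]{Go}. Let $K\subseteq R^n$ be small. Choose a finitely generated $K_0\subseteq K$ with $K=K_0+(K\cap\Lambda^n)$, and write $K=K_0\oplus K_1$. Then $K_1$ is a quotient of $K\cap\Lambda^n$, so $K_1=K_1\Lambda\subseteq\Lambda^n$. Being small, $K_1$ embeds in a finite direct sum of modules $f_bR$. By Step 2 it is finitely generated. Thus $R$ is finite ext-steady.
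\end{proof}

\section{The covariant $\Ext^1$-functor and direct limits}\label{S-limits}

We return to ZFC. The example below starts from a nodal curve, as do Drinfeld's examples connected with $K_{-1}$ \cite{Dr}.

\begin{theorem}\label{limits}
There are a commutative local ring $R$ and an $R$-module whose $\Ext^1$-functor commutes with direct limits, but which is not a direct summand of an $\mathrm{fp}$-$\Omega^1$-module.
\end{theorem}

\begin{proof}
Let $A$ be the localization of $\Q[s,t]/(t^2-s^2-s^3)$ at $(s,t)$, and let $S$ be its normalization. Then $A$ is a one-dimensional domain, and for the completions we have
\[\widehat A\cong\Q[[x,y]]/(xy),\qquad\widehat S\cong\widehat A/(x)\oplus\widehat A/(y).\]
The $A$-module $\sHom_A(S,S)$ has finite length, so it coincides with $\sHom_{\widehat A}(\widehat S,\widehat S)$. Let $e\in\sHom_A(S,S)$ be the idempotent which corresponds to the projection onto $\widehat A/(x)$. By a theorem of Freyd \cite{Fr}, idempotents split in the stable category of all $A$-modules. So $e$ defines a stable retract $M$ of $S$.

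Put $C=\widehat A/(y)=\Q[[x]]$. For $i\geq1$, the group $\Tor_i^A(M,C)$ is the image of $e$ on $\Tor_i^A(S,C)$, that is, $\Tor_i^{\widehat A}(\widehat A/(x),C)$. The periodic resolution of $\widehat A/(x)$ gives
\begin{equation}\label{tor}
\Tor_1^A(M,C)=0,\qquad\Tor_2^A(M,C)\cong\Q.
\end{equation}

Let $R=A\ltimes C^{(\omega)}$ be the trivial extension. Since $\Tor_1^A(M,R)=0$, we have $\Ext^1_R(M\otimes_AR,-)\cong\Ext^1_A(M,-)$. This functor commutes with direct limits, because $M$ is a stable retract of a finitely generated module over a noetherian ring.

Suppose that $M\otimes_AR$ is a direct summand of an $\mathrm{fp}$-$\Omega^1$-module. As in Lemma \ref{easy}(2), it is then a stable retract of a module $N$ with an exact sequence
\[R^c\xrightarrow{\psi}R^b\xrightarrow{\varphi}R^a\to N\to0\qquad(a,b,c<\omega).\]
The entries of $\varphi$ and $\psi$ involve only finitely many copies of $C$. Any other copy is a direct summand of $R$ over the subring generated by $A$ and these entries. It follows that $C^c\to C^b\to C^a$ is exact, where the maps are given by the reductions $\overline\psi,\overline\varphi$ to $A$. Put $\overline N=N\otimes_RA=\Coker\overline\varphi$. As $\overline\varphi\,\overline\psi=0$, the group $\Tor_1^A(\overline N,C)$ is a quotient of the homology of this sequence. Hence it vanishes.

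Let $\Omega=\Ima\overline\varphi\subseteq A^a$. By the classification of maximal Cohen--Macaulay modules over the node \cite{Yo},
\[\widehat\Omega\cong\widehat A^{\,r}\oplus(\widehat A/(x))^p\oplus(\widehat A/(y))^q.\]
Since $A$ is a domain, $\widehat\Omega$ has the same rank at both minimal primes of $\widehat A$, so $p=q$. The vanishing of $\Tor_1^A(\overline N,C)$ says that $\widehat\Omega/y\widehat\Omega$ embeds in $C^a$. It is thus torsion-free over $C$, and $p=0$. So $\widehat\Omega$ is free and $\Tor_2^A(\overline N,C)=0$. But $M\cong(M\otimes_AR)\otimes_RA$ is a stable retract of $\overline N$, which contradicts \eqref{tor}.
\end{proof}

We close by collecting the consequences for $\Ext^1$. Write (DS), (DU), (DL) for commuting of $\Ext^1_R(M,-)$ with direct sums, direct unions and direct limits.

\begin{corollary}
\begin{enumerate}
\item If $R$ is right noetherian, then {\rm(DS)}$\Leftrightarrow${\rm(DU)}$\Leftrightarrow${\rm(DL)}.
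\item If $R$ is countable, then {\rm(DS)}$\Leftrightarrow${\rm(DU)}.
\item Under $(\U)$, {\rm(DS)}$\Leftrightarrow${\rm(DU)} holds for all $R$-modules exactly when small submodules of finitely generated free $R$-modules are finitely generated. Under PFA this criterion is false.
\item Condition {\rm(DS)} characterizes the direct summands of small-$\Omega^1$-modules over all rings exactly when $(\U)$ holds. Condition {\rm(DL)} does not characterize the direct summands of $\mathrm{fp}$-$\Omega^1$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is Theorem \ref{noeth}, and (2) is Theorem \ref{countable}. Theorems \ref{steadyU} and \ref{pfa} give (3), and Theorems \ref{main} and \ref{limits} give (4).
\end{proof}

\end{document}
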